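\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Stochastic Allen--Cahn equation with singular coefficients]{Tightness for a stochastic Allen--Cahn equation with critical singular coefficients}
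\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Allen--Cahn equation with a drift and a Stratonovich transport noise. We prove uniform moment bounds for the diffuse surface area and the diffuse mean curvature, tightness in the sharp interface limit, and subsequential convergence to phase indicator functions. The drift and the gradient of the noise only need to belong to $L^q_tL^p_x$ with $n/p+2/q\le1$, $(p,q)\ne(n,\infty)$, provided the noise is nondegenerate where they are singular. The only uniform assumption on the initial data is an energy bound. For every other pair of exponents the area bound fails, and without noise it fails for every finite $p$.
\end{abstract}

\maketitle

\section{Introduction}
The Allen--Cahn equation
\[
\partial_tu_\eps=\Delta u_\eps-\frac1{\eps^2}F'(u_\eps)
\]
describes two phases separated by a layer of width $\eps$. As $\eps\to0$ this layer becomes a hypersurface that moves by mean curvature. To model an interface that is also carried by a random velocity field, R\"oger and Weber \cite{RW} introduced the equation
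\begin{equation}\label{eq:sac}
du_\eps=\Big(\Delta u_\eps-\frac1{\eps^2}F'(u_\eps)+b\cdot\nabla u_\eps\Big)dt+\sum_{k\ge1}X^k\cdot\nabla u_\eps\circ dB^k .
\end{equation}
Here $b$ and $X^k$ are vector fields and the $B^k$ are independent Brownian motions. They proved that all moments of the diffuse surface area and of the squared $L^2$-norm of the diffuse mean curvature are bounded uniformly in $\eps$, and deduced that the solutions are tight. They assume that the covariance of the noise is of class $C^{4,\alpha}$ and that $b$ is of class $C^{3,\alpha}$.

Our goal is to find out how singular the coefficients can be. We show that all of these conclusions hold under the Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}\label{eq:LPS}
|b|+|DX|\in L^q(0,T;L^p),\qquad \frac np+\frac2q\le1,\quad (p,q)\ne(n,\infty),
\end{equation}
if the noise is nondegenerate near the singularities. This is exactly the range of Lebesgue exponents in which the area bound is true. The result is an instance of regularization by noise: for $X=0$ the area may be unbounded even though $b\in L^\infty(0,T;L^p)$ for all finite $p$.

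The energy inequality for \eqref{eq:sac} contains the integral of $|b|^2+|DX|^2$ over the interface. In the limit the interface is a null set, so \eqref{eq:LPS} gives no control of this term along a single path. The \emph{mean} energy density, however, solves a parabolic equation, and it is more regular. This alone does not reach the critical line in \eqref{eq:LPS}, because the initial energy may concentrate and the required estimate is false for the heat kernel. We close the gap with a geometric fact: an interface can concentrate in a small ball only if it has large curvature, and it then dissipates its energy.

Section \ref{sec:back} reviews earlier work. The assumptions are collected in Section \ref{sec:ass} and the results in Section \ref{sec:res}. Section \ref{sec:ex} deals with existence and uniqueness, Section \ref{sec:tight} with the uniform estimates and tightness, and Section \ref{sec:sharp} with the counterexamples.

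\section{Background}\label{sec:back}
\subsection{Deterministic sharp interface limit}
The Allen--Cahn equation is a gradient flow of
\[
E_\eps(u)=\int_Ue_\eps(u)\,dx,\qquad e_\eps(u)=\frac\eps2|\nabla u|^2+\frac1\eps F(u),
\]
and $E_\eps$ approximates a multiple of the perimeter \cite{Mo}. Convergence to mean curvature flow was proved in the level set formulation in \cite{ESS} and in Brakke's formulation in \cite{Il}. For perturbed equations, Mugnai and R\"oger \cite{MR} assume a diffuse $L^2$-bound for the forcing along the interface. Takasao and Tonegawa \cite{TT} treat drifts in $L^q_tW^{1,p}_x$ with $n/p+2/q<2$, and Liu and Tonegawa \cite{LT} reach a critical Sobolev space in the plane. In the last two works the derivative of $b$ provides a trace on the interface. Condition \eqref{eq:LPS} has the critical scaling and involves no derivative of $b$.

\subsection{Stochastic perturbations and regularization by noise}
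Equation \eqref{eq:sac} has since been studied, for smooth coefficients, with regard to large deviations \cite{HR} and numerical approximation \cite{FLZ}. Stochastic mean curvature flow of graphs is treated in \cite{DHR,WZ}. We know of no earlier area bound, uniform in $\eps$, for \eqref{eq:sac} with coefficients as singular as in \eqref{eq:LPS}.

Condition \eqref{eq:LPS} is familiar from stochastic differential equations; see \cite{KR} for the subcritical case and \cite{RZ,Kr22} for the critical case and Morrey classes. For the linear transport equation, Fedrizzi and Flandoli \cite{FF} showed that noise preserves Sobolev regularity under the subcritical condition. The closest predecessor of our method is the work of Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}, see also \cite{KSS}. They reach the critical case for the linear equation with spatially constant noise through parabolic equations for the moments of $\nabla u$, and they give a supercritical counterexample. We take from them the idea of studying such an equation. Their estimates start from initial moments that are square integrable in space. In our problem the initial energy density is bounded only in $L^1$, and the equation for the mean contains curvature terms and is not closed.

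\section{Assumptions and notation}\label{sec:ass}
\subsection{The data}
Let $n\ge2$ and $T>0$. The set $U$ is either a smooth bounded domain in $\R^n$, with zero Neumann boundary data, or the torus $\Tor^n=\R^n/(2\pi\Z)^n$. We write $L^{q,p}=L^q(0,T;L^p(U))$.

The potential $F\ge0$ is smooth and vanishes exactly at $\pm1$. We assume $F''(\pm1)>0$, $zF'(z)>0$ for $|z|>1$, and $\liminf_{|z|\to\infty}F(z)/z^2>0$. In particular $F(z)\ge c(|z|-1)^2$. The initial data are deterministic and satisfy
\[
u^0_\eps\in H^1(U)\cap L^\infty(U),\qquad E_\eps(u_\eps^0)\le\Lambda\qquad(0<\eps\le1).
\]

The coefficients $b(t,x)$ and $X=(X^k(t,x))_{k\ge1}$ are deterministic and measurable. We put
\[
|X|^2=\sum_k|X^k|^2,\quad|DX|^2=\sum_k|DX^k|^2,\quad A=\sum_kX^k\otimes X^k,\quad f=|b|^2+|DX|^2,
\]
and make the following assumptions.
\begin{enumerate}
\item[(H1)] $|X|\le\Lambda$, and $X$ is weakly differentiable in $x$. If $U$ is a domain, $X$ vanishes outside a compact subset of $U$.
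\item[(H2)] $|b|+|DX|\le g_0(t)+g_1(t,x)$ with $g_0\in L^2(0,T)$. Either $g_1\in L^{q,p}$ with $(p,q)$ as in \eqref{eq:LPS}, or $n\ge3$ and $g_1\in C([0,T];L^n(U))$.
\item[(H3)] $g_1(t,\cdot)$ vanishes outside a compact set $K\subset U$. There are $\lambda>0$ and an open set $O$ with $K\subset O\Subset U$ such that $A\ge\lambda\,\mathrm{Id}$ on $(0,T)\times O$.
\end{enumerate}
On the torus $K=U$ is allowed. If $K=\emptyset$, no nondegeneracy is required. If $n=2$ and $K\ne\emptyset$ we also assume that $F''$ is bounded below, as it is for $F(z)=\frac14(1-z^2)^2$. The coefficients may depend on $\eps$, as long as $\Lambda,\lambda,g_0,g_1,K,O$ do not.

We may assume $p<\infty$ and $n/p+2/q=1$. Indeed, if $p=\infty$ then $g_1$ can be absorbed into $g_0$, and otherwise we decrease $q$. In the second case of (H2) we set $(p,q)=(n,\infty)$. In all cases $(g_1-L)_+\to0$ in $L^{q,p}$ as $L\to\infty$. Hence for every $\delta>0$ there is a decomposition
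\begin{equation}\label{eq:split}
f\le f_0(t)+f_1(t,x),\qquad f_0\in L^1(0,T),\quad f_1=0\text{ outside }K,\quad\|f_1\|_{L^{q/2,p/2}}\le\delta .
\end{equation}
From now on (H2) is used only through \eqref{eq:split}. The exponents $r=(p/2)'$ and $s=(q/2)'$ conjugate to those in \eqref{eq:split} satisfy
\begin{equation}\label{eq:rs}
\frac nr+\frac2s=n,\qquad1<r<\infty,\quad1\le s<\infty .
\end{equation}

\subsection{Solutions}
We fix a filtration $(\F_t)$ satisfying the usual conditions and sum over repeated indices. With $\beta=b-\frac12X^k\dive X^k$, the It\^o form of \eqref{eq:sac} is
\begin{equation}\label{eq:ito}
du=\Big(\Delta u+\frac12\dive(A\nabla u)+\beta\cdot\nabla u-\frac1{\eps^2}F'(u)\Big)dt+X^k\cdot\nabla u\,dB^k .
\end{equation}
A \emph{solution} is an adapted process that is bounded by a deterministic constant, has paths in $C([0,T];L^2(U))\cap L^\infty(0,T;H^1(U))$, starts at $u^0_\eps$, and satisfies the weak form of \eqref{eq:ito} for all test functions in $C^1(\overline U)$. We write
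\[
w_\eps(u)=-\eps\Delta u+\frac1\eps F'(u),\qquad h_\eps(u)=\frac1\eps w_\eps(u)^2
\]
for the diffuse mean curvature and the dissipation density. In the proofs we abbreviate these quantities to $e,w,h$, and set $E(t)=E_\eps(u(t))$.

\section{Results}\label{sec:res}
We begin with well-posedness for fixed $\eps$.

\begin{theorem}\label{thm:ex}
Under the assumptions of Section \ref{sec:ass}, equation \eqref{eq:sac} has a unique solution $u_\eps$ for every $\eps\in(0,1]$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Under the assumptions of Section \ref{sec:ass} the following statements hold.
\begin{enumerate}
\item Energy and mean curvature: for every $m\ge1$,
\[
\sup_{0<\eps\le1}\Ex\Big[\sup_{0\le t\le T}E_\eps(u_\eps(t))^m+\Big(\int_0^T\!\!\int_U\frac1\eps w_\eps(u_\eps)^2\,dx\,dt\Big)^m\Big]<\infty .
\]
\item Mean energy density: for all $(r,s)$ satisfying \eqref{eq:rs},
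\[
\sup_{0<\eps\le1}\big\|\Ex\,e_\eps(u_\eps)\big\|_{L^s(0,T;L^r(K))}<\infty .
\]
\item Tightness: the laws of $u_\eps$, $0<\eps\le1$, are tight on $C([0,T];L^1(U))$. If $u$ is a limit in law along a sequence $\eps_j\to0$, then almost surely $u(t)\in BV(U;\{\pm1\})$ for all $t$, and $\Ex\sup_t\|u(t)\|_{BV}^m<\infty$ for all $m\ge1$.
\end{enumerate}
\end{theorem}

A Brownian vector field with covariance $\tilde a(t,x,y)=X^k(t,x)\otimes X^k(t,y)$ has $|DX|^2=\partial_{x_l}\partial_{y_l}\tr\tilde a|_{y=x}$. The setting of \cite[Theorem 4.2]{RW}, with deterministic local characteristics, therefore falls under the case $K=\emptyset$. That case needs little more than the calculation in \cite{RW}. The new estimates concern $K\neq\emptyset$. Note that the analogue of (2) fails for the heat kernel $p_t$, since $\|p_t\|_{L^r}^s=c/t$.

Next we show that neither the exponents nor the nondegeneracy can be dispensed with. We denote the standard basis of $\R^n$ by $\vec e_1,\dots,\vec e_n$.

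\begin{theorem}\label{thm:sharp}
Let $U=\Tor^n$ and $1\le p,q\le\infty$. In each of the following cases there are $\eps_j\to0$ and smooth initial data with $|u^0_{\eps_j}|\le1$ and $\sup_jE_{\eps_j}(u^0_{\eps_j})<\infty$ for which the stated failure occurs.
\begin{enumerate}
\item Let $X^k=\vec e_k$ for $k\le n$ and $X^k=0$ otherwise. There is one drift $b$, belonging to $L^{\infty,n}$ and to every $L^{q,p}$ with $n/p+2/q>1$, such that $\Ex\sup_tE_{\eps_j}(u_{\eps_j}(t))\to\infty$.
\item Let $X$ be as in (1) and $n/p+2/q>1$. There are bounded drifts $b_j$ with $\sup_j|b_j|\in L^{q,p}$ such that the laws of the corresponding solutions $u_{\eps_j}$ are not tight on $C([0,T];L^1(U))$.
\item Let $X=0$. There is a drift $b\in\bigcap_{p<\infty}L^{\infty,p}$ such that $\sup_tE_{\eps_j}(u_{\eps_j}(t))\to\infty$.
\end{enumerate}
\end{theorem}

Finally, one derivative of the noise is necessary. Consider on $\Tor^n$ the Kraichnan noise formed by the fields
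\begin{equation}\label{eq:kr}
c_\xi\,a_{\xi,l}\cos(\xi\cdot x),\qquad c_\xi\,a_{\xi,l}\sin(\xi\cdot x),\qquad\xi\in\Z^n\setminus\{0\},\quad1\le l\le n-1 .
\end{equation}
Here $(a_{\xi,l})_l$ is an orthonormal basis of $\xi^\perp$, $c_\xi$ depends only on $|\xi|$, and $\sum c_\xi^2<\infty$. For $b=0$ we have $\beta=0$, and \eqref{eq:ito} has a unique bounded variational solution \cite{KRo}.

\begin{proposition}\label{prop:kr}
Let $b=0$ and let $X$ be given by \eqref{eq:kr}. If $\sum|\xi|^2c_\xi^2<\infty$, Theorem \ref{thm:main} applies. Otherwise $\Ex\int_0^T\!\int_Uw_\eps(u_\eps)^2\,dx\,dt=\infty$ for every $\eps$ and every nonconstant initial datum.
\end{proposition}

\begin{remark}
We do not derive an evolution law for the limits. We also do not decide whether the area bound and tightness persist for the rough noises in Proposition \ref{prop:kr}, or for $n=2$ and $g_1\in C([0,T];L^2)$. The examples in Theorem \ref{thm:sharp} place the singularity in $b$ and not in $DX$.
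\end{remark}

\section{Existence and Uniqueness}\label{sec:ex}
We call the data \emph{regular} if $u_\eps^0\in C^\infty(\overline U)$, and $b$ and $X$ have compact support in $U$ and bounded spatial derivatives of all orders.

Regular data are covered by the standard theory, since the It\^o correction in \eqref{eq:ito} makes the equation uniformly stochastically parabolic. Let $L=\max(1,\|u^0_\eps\|_\infty)$ and modify $F$ outside $[-L,L]$ so that $F''$ is bounded and $zF'(z)\geq0$ there. Then there is a unique variational solution \cite{KRo}. It\^o's formula for $\int(|u|-L)_+^2$ gives $|u|\le L$, so the modification plays no role. Repeated use of the $L^p$-theory \cite[Section 5]{Kr99} with cutoffs shows that $u$ is smooth in $x$ inside $U$, and that the local suprema of its derivatives have all moments. Near $\partial U$ there is no noise, and parabolic regularity for each path gives $u\in C([0,T];H^1)\cap L^2(0,T;H^2)$.

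The following proof uses Proposition \ref{prop:mom}, which is established in the next section for regular data only.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: approximation of the data.} Let $X_j$ and $b_j$ be the spatial mollifications of $X$ and $b$ at scale $1/j$, with $b_j$ cut off near $\partial U$. Choose a compact neighbourhood $K'$ of $K$ and an open set $O'$ with $K'\subset O'\Subset O$. For large $j$, $x\in O'$ and $|\xi|=1$, Poincar\'e's inequality gives
\[
\Big(\sum_k|X_j^k(t,x)\cdot\xi|^2\Big)^{1/2}\ge\sqrt\lambda-C\|DX(t)\|_{L^n(B_{1/j}(x))}.
\]
Let $I_j$ be the set of times at which the right-hand side is below $\sqrt\lambda/2$ for some $x\in O'$, or at which $\|b(t)\|_{L^1}>j$. Since $DX(t)\in L^n$ for almost every $t$, we have $|I_j|\to0$. For $t\in I_j$ we redefine $b_j=0$, $X_j^k=\sqrt\lambda\,\zeta\vec e_k$ for $k\le n$, and $X_j^k=0$ for $k>n$. Here $\zeta\in C_c^\infty(O)$ equals $1$ on $O'$.

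By Jensen's inequality, the new coefficients satisfy (H1), (H3) and \eqref{eq:split} uniformly in $j$, with $K'$, $O'$, $\lambda/4$, $f_0+C$, a larger $\Lambda$ and the mollification of $f_1$. Moreover $X_j\to X$ boundedly and in $L^2(0,T;H^1)$, and $\beta_j\to\beta$ in $L^{2,2}$. We also choose smooth, uniformly bounded initial data converging to $u^0_\eps$ in $H^1$. Let $u^j$ be the corresponding solutions. They are uniformly bounded.

\emph{Step 2: convergence.} We have $\|v\|^2_{L^{2p/(p-2)}}\le C\|v\|_{L^2}^{2-2n/p}\|v\|_{H^1}^{2n/p}$. Together with \eqref{eq:split} and Young's inequality this gives, for each $\vartheta>0$, a function $k_\vartheta\in L^1(0,T)$ such that
\begin{equation}\label{eq:form}
\int_U\big(|\beta|^2+|\beta_j|^2\big)v^2\le\vartheta\|\nabla v\|_{L^2}^2+k_\vartheta(t)\|v\|_{L^2}^2\qquad\text{for all $j$ and all }v\in H^1(U).
\end{equation}
For $q=\infty$ one takes $\delta$ small in \eqref{eq:split}.

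Apply It\^o's formula to $\|v\|_{L^2}^2$ with $v=u^j-u^l$. The term $-\int A_j\nabla v\cdot\nabla v$ cancels the leading part of the quadratic variation. By \eqref{eq:form} we obtain, for some $k\in L^1(0,T)$ and a martingale $M$,
\begin{align}\label{eq:diff}
d\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2\,dt\le{}&k(t)\|v\|_{L^2}^2\,dt+dM\\
&+C\int_U\Big(|X_j-X_l|^2|\nabla u^l|^2+|\beta_j-\beta_l||\nabla u^l|\Big)dx\,dt .\notag
\end{align}
Since $\eps$ is fixed, Proposition \ref{prop:mom} bounds $\Delta u^l$, and hence $D^2u^l$, in $L^2(\Omega\times(0,T)\times U)$. As $u^l$ is bounded, the Gagliardo--Nirenberg inequality bounds $\nabla u^l$ in $L^4$ of the same space. The last term of \eqref{eq:diff} therefore tends to zero in mean as $j,l\to\infty$. By Gronwall's lemma and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:conv}
u^j\to u\quad\text{in }L^2\big(\Omega;C([0,T];L^2)\cap L^2(0,T;H^1)\big).
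\end{equation}
This allows us to pass to the limit in the weak form of \eqref{eq:ito}. Proposition \ref{prop:mom} and Fatou's lemma give $u\in L^\infty(0,T;H^1)$ almost surely.

\emph{Step 3: uniqueness.} Let $v$ be the difference of two solutions. By \eqref{eq:form}, $\beta\cdot\nabla v\in L^2(0,T;H^1(U)^*)$ almost surely, so It\^o's formula for $\|v\|^2_{L^2}$ applies \cite{KRo}. It gives \eqref{eq:diff} without the last term and with a local martingale $M$. Hence $v=0$.
\end{proof}

\section{Tightness}\label{sec:tight}
Until the proof of Theorem \ref{thm:main} we assume that the data are regular. Constants never depend on $\eps$ or on the higher derivatives of the data. In the first three statements they do not depend on $\delta$ or $f_0$ either.

We use the stress tensor and the elementary relations
\begin{equation}\label{eq:stress}
\Sigma=e\,\mathrm{Id}-\eps\nabla u\otimes\nabla u,\qquad\dive\Sigma=w\nabla u,\qquad|\Sigma|\le Ce,\qquad|w||\nabla u|\le\sqrt{2eh}.
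\end{equation}
The first proposition is a pointwise version of the localized energy identity in \cite[Section 7]{RW}. We arrange it so that only $b$ and $DX$ enter the error terms.

\begin{proposition}\label{prop:loc}
We have
\begin{equation}\label{eq:loc}
de=\Big(\frac12\dive(A\nabla e)+\dive J-h+S\Big)dt+\big(\dive(eX^k)-\Sigma:DX^k\big)dB^k,
\end{equation}
where $J$ has zero normal component on $\partial U$ and
\begin{equation}\label{eq:JS}
|J|\le\sqrt{2eh}+C\sqrt f\,e,\qquad|S|\le\tfrac12h+Cfe .
\end{equation}
\end{proposition}

\begin{proof}
A variation $\dot u$ changes $e$ by $\dive(\eps\dot u\nabla u)+w\dot u$. For $\dot u=-w/\eps+b\cdot\nabla u$ this equals
\begin{equation}\label{eq:det}
\dive\big(-w\nabla u+\eps(b\cdot\nabla u)\nabla u\big)-h+w\,b\cdot\nabla u .
\end{equation}
Now fix $Y=X^k$ and let dots denote derivatives along the flow $\dot u=Y\cdot\nabla u$. By It\^o's formula this field contributes $\dot e\,dB^k+\frac12\ddot e\,dt$. Put
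\[
P_{il}=\partial_iY_l,\qquad\theta=\dive Y,\qquad c=(Y\cdot\nabla)Y,\qquad\pi=\eps\nabla u\cdot P\nabla u .
\]
Then $\nabla\dot u=(Y\cdot\nabla)\nabla u+P\nabla u$ and $Dc=(Y\cdot\nabla)P+P^2$. It follows that
\begin{align*}
\dot e&=Y\cdot\nabla e+\pi=\dive(eY)-\Sigma:P,\\
\dot\pi&=Y\cdot\nabla\pi-\eps\nabla u\cdot Dc\,\nabla u+\eps|P\nabla u|^2+2\eps\nabla u\cdot P^2\nabla u,\\
Y\cdot\nabla(Y\cdot\nabla e)&=\dive\big((Y\otimes Y)\nabla e-\theta eY\big)+e\big(\dive c+\theta^2-\tr P^2\big).
\end{align*}
We insert these into $\ddot e=Y\cdot\nabla(Y\cdot\nabla e)+Y\cdot\nabla\pi+\dot\pi$. The two terms containing $Dc$ add up to $\Sigma:Dc=\dive(\Sigma c)-w\,c\cdot\nabla u$. Therefore
\begin{align*}
\ddot e={}&\dive\big((Y\otimes Y)\nabla e+\Sigma c-\theta eY+2\pi Y\big)-w\,c\cdot\nabla u\\
&+(\theta^2-\tr P^2)e-2\theta\pi+\eps|P\nabla u|^2+2\eps\nabla u\cdot P^2\nabla u .
\end{align*}
Summing over $k$ and adding \eqref{eq:det} gives \eqref{eq:loc}. The bounds \eqref{eq:JS} follow from \eqref{eq:stress}, from $\sum_k|X^k||DX^k|\le\Lambda\sqrt f$ and from Young's inequality. Near $\partial U$ the field $J$ is parallel to $\nabla u$.
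\end{proof}

Integrating \eqref{eq:loc} over $U$ we find, for $t_0\le t$,
\begin{equation}\label{eq:glob}
E(t)+\frac12\int_{t_0}^t\!\int_Uh\le E(t_0)+C\int_{t_0}^t\!\int_Ufe+M(t),\qquad d\langle M\rangle\le CE(t)\Big(\int_Ufe\Big)dt,
\end{equation}
with a local martingale $M$ starting at $0$. For regular data $f$ is bounded. Stopping and Gronwall's lemma then show that $\sup_tE$ and $\iint h$ have finite moments of all orders, and that $M$ is a martingale. Our task is to bound $\iint fe$ by means of \eqref{eq:split} alone.

The next lemma says that concentration of energy requires curvature. It holds for arbitrary functions and needs no information on the discrepancy between the two terms of $e$.

\begin{lemma}\label{lem:decay}
There is a function $\omega$, depending only on $n$ and $F$, with $\omega(\theta)\to0$ as $\theta\to0$, such that for all $\eps,R>0$, $\theta\in(0,1)$ and $u\in C^2(\overline{B_R})$
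\[
\int_{B_{\theta R}}e\le\omega(\theta)\int_{B_R}(e+R^2h).
\]
For $n=2$ we assume here that $F''$ is bounded below.
\end{lemma}

\begin{proof}
After rescaling, which replaces $\eps$ by $\eps/R$, we have $R=1$. Let $D=\int_{B_1}(e+h)$. We integrate the Pohozaev identity $\dive(\Sigma x)=\tr\Sigma+w\nabla u\cdot x$ over $B_\varrho$. Since $\Sigma\le e\,\mathrm{Id}$,
\[
\frac1\varrho\int_{B_\varrho}\tr\Sigma\le\int_{\partial B_\varrho}e+D,\qquad\text{where }\ \tr\Sigma=(n-2)\frac\eps2|\nabla u|^2+\frac n\eps F(u)\ge0 .
\]
Integration over $\varrho\in(\theta,1)$ gives
\begin{equation}\label{eq:poh}
\int_{B_\theta}\tr\Sigma\le\frac{2D}{|\log\theta|}.
\end{equation}
For $n\ge3$ we have $\tr\Sigma\ge e$, and the proof is complete.

For $n=2$, \eqref{eq:poh} controls only the potential energy, and we need two further estimates. First, for a cutoff $\zeta$, expanding the square and integrating by parts gives
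\begin{align*}
\int\zeta^2h&=\int\zeta^2\Big(\eps|\Delta u|^2+\frac{F'(u)^2}{\eps^3}+\frac2\eps F''(u)|\nabla u|^2\Big)+\frac4\eps\int\zeta F'(u)\nabla\zeta\cdot\nabla u\\
&\ge\int\zeta^2\eps|\Delta u|^2-C\int\Big(\frac{\zeta^2}{\eps^2}+|\nabla\zeta|^2\Big)e .
\end{align*}
Also $\int\zeta^2|D^2u|^2\le2\int\zeta^2|\Delta u|^2+C\int|\nabla\zeta|^2|\nabla u|^2$. Hence, for any disc $B_{2\ell}(x)\subset B_1$ with $\ell\le\eps$,
\begin{equation}\label{eq:H2}
\ell^2\int_{B_\ell(x)}\eps|D^2u|^2\le C\int_{B_{2\ell}(x)}(e+\ell^2h).
\end{equation}

Second, we use a nonlinear interpolation inequality of the type found in \cite{CDFL}. On the unit disc, for every $\vartheta>0$,
\begin{equation}\label{eq:interp}
\int|\nabla v|^2\le\vartheta\int|D^2v|^2+C_\vartheta\int F(v).
\end{equation}
To see this, let $\hat v=\max(-1,\min(1,2v))$ and let $c$ be its mean. Then $|v-\hat v|^2\le CF(v)$ and $|\nabla\hat v|\le C\sqrt{F(v)}|\nabla v|$. Since $|\hat v-c|^2\le2|\hat v-c|$, the $L^1$-Poincar\'e inequality yields
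\[
\int|v-c|^2\le C\int F(v)+C\int\sqrt{F(v)}\,|\nabla v| .
\]
Now \eqref{eq:interp} follows from $\int|\nabla v|^2\le\frac\vartheta2\int|D^2v|^2+C_\vartheta\int|v-c|^2$ and Young's inequality.

Let $\theta_1\le1/4$. If $\eps\le\theta_1$, we cover $B_{\theta_1}$ by discs of radius $\eps$, centred in $B_{\theta_1}$, whose doubles have bounded overlap. On each of them we apply the rescaled inequality \eqref{eq:interp} and then \eqref{eq:H2}. With \eqref{eq:poh} this gives
\[
\int_{B_{\theta_1}}e\le C\vartheta D+\frac{C_\vartheta D}{|\log2\theta_1|}.
\]
Fix $\theta_1$ so that the right-hand side is at most $C\vartheta D$. If $\eps>\theta_1$, then \eqref{eq:H2} with $\ell=\theta_1$ and the embedding $H^1\subset L^4$ give $\int_{B_\theta}\eps|\nabla u|^2\le C(\theta/\theta_1)D$ for $\theta\le\theta_1$. In both cases $\int_{B_\theta}e\le C\vartheta D$ for all small $\theta$, uniformly in $\eps$.
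\end{proof}

We come to the main estimate. Fix $R_0\in(0,1]$ such that $B_{5R_0}(x)$ is a Euclidean ball contained in $O$ for every $x\in K$. Given $\delta$ and the decomposition \eqref{eq:split}, we call an interval $I\subset[0,T]$ \emph{$\delta$-short} if $|I|\le R_0^2$ and $\int_If_0\le\delta$.

\begin{proposition}\label{prop:mean}
Let $(r,s)$ satisfy \eqref{eq:rs}. There are $\delta_0>0$ and $C$ with the following property. Let $I=[t_0,t_0+\tau]$ be $\delta$-short with $\delta\le\delta_0$, let $\Gamma\in\F_{t_0}$, and set $\rho=\Ex[\one_\Gamma e]$, $\bar h=\Ex[\one_\Gamma h]$. Then
\[
\|\rho\|_{L^s(I;L^r(K))}\le C\Nn,\qquad\text{where }\ \Nn=\sup_I\int_U\rho+\int_I\int_U(\bar h+f\rho).
\]
\end{proposition}

\begin{proof}
We shift time so that $I=[0,\tau]$. Since $A$ and $f$ are deterministic, Proposition \ref{prop:loc} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mean}
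\begin{gathered}
\partial_t\rho=\frac12\dive(A\nabla\rho)+\dive\bar J-\bar h+\bar S,\\
|\bar J|\le\sqrt{2\rho\bar h}+C\sqrt f\rho,\qquad|\bar S|\le\tfrac12\bar h+Cf\rho .
\end{gathered}
\end{equation}
It suffices to estimate $\rho$ on a ball $B_{R_0}$ centred at a point of $K$, which we take as the origin. Fix $\sigma=1+\eta$ with $0<\eta\le\min(\lambda/8,r-1,1)$.

\emph{Step 1: local smoothing.} Let $B_R(x)\subset O$ and $(t-R^2,t)\subset I$, and let $\mu$ be the supremum of $\int_{B_R(x)}\rho$ over this time interval. We claim that
\begin{equation}\label{eq:smooth}
\|\rho\|_{L^{\sigma s}(t-R^2/2,t;L^r(B_{R/2}(x)))}\le CR^{\frac2{\sigma s}-\frac2s}\mu .
\end{equation}
The relations \eqref{eq:mean} and the norms of $f_0$ and $f_1$ are invariant under parabolic scaling, and \eqref{eq:mean} is homogeneous. We may therefore assume $R=1$ and $\mu\le1$. Replacing $\rho$ by $\rho+\vartheta$ and letting $\vartheta\downarrow0$, we may also assume $\rho>0$.

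As in Moser's method, let $\zeta(t,x)$ be a cutoff that equals $1$ on the inner cylinder and vanishes near the parabolic boundary of the outer one. We test \eqref{eq:mean} with $\phi\rho^\eta$, where $\phi=\zeta^{2N}$. The diffusion and $\bar S-\bar h$ supply the good terms
\[
-\frac{\eta\lambda}2\int\phi\rho^{\eta-1}|\nabla\rho|^2-\frac12\int\phi\rho^\eta\bar h .
\]
The two error terms that involve $\bar h$ are estimated by
\begin{align*}
\eta\phi\rho^{\eta-1}|\nabla\rho|\sqrt{2\rho\bar h}&\le\tfrac14\phi\rho^\eta\bar h+2\eta^2\phi\rho^{\eta-1}|\nabla\rho|^2,\\
\rho^\eta|\nabla\phi|\sqrt{2\rho\bar h}&\le\tfrac14\phi\rho^\eta\bar h+2\rho^\sigma|\nabla\phi|^2/\phi .
\end{align*}
Our choice of $\eta$ ensures $2\eta^2\le\eta\lambda/4$. The remaining terms are handled by Young's inequality. For $V=\zeta^N\rho^{\sigma/2}$ we arrive at
\begin{equation}\label{eq:V}
\frac d{dt}\int V^2+c\int|\nabla V|^2\le C\int fV^2+C\int\zeta^{2N-2}\rho^\sigma .
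\end{equation}
Fix $N>\sigma$ so large that $\gamma=2(N-1)/(N-\sigma)\le2n/(n-1)$. By the inequalities of H\"older and Sobolev,
\[
\int\zeta^{2N-2}\rho^\sigma=\int V^{2-2/N}\rho^{\sigma/N}\le\|V\|_{L^\gamma}^{2-2/N}\mu^{\sigma/N}\le C\|\nabla V\|_{L^2}^{2-2/N}.
\]
This can be absorbed in \eqref{eq:V} at the cost of an additive constant.

Let $Q=\sup_t\int V^2+\iint|\nabla V|^2$. The Gagliardo--Nirenberg inequality gives $\|V\|^2_{L^{2s}_tL^{2r}_x}\le CQ$ for every pair satisfying \eqref{eq:rs}. For the pair conjugate to $(p/2,q/2)$ this yields $\iint fV^2\le C\delta Q$. So \eqref{eq:V} implies $Q\le C$ if $\delta_0$ is small. For the given pair $(r,s)$ it then bounds $\rho$ in $L^{\sigma s}_tL^{\sigma r}_x$ on the inner cylinder, which proves \eqref{eq:smooth}.

\emph{Step 2: summability over scales.} Let $\chi\in C_c^\infty(B_{3R_0};[0,1])$ equal $1$ on $B_{2R_0}$. We regard
\[
\nu=\chi^2\rho,\qquad g=\big(\bar h+(1+f)\rho\big)\one_{B_{5R_0}}
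\]
as functions on $\R^n$ and put $\mathsf g(t)=\int g(t,x)\,dx$. Then $\int_0^\tau\mathsf g\le C\Nn$. Let $\mathcal Q_\ell$ be the grid of cubes of side $\ell$, and define
\[
[\nu]_\ell=\Big(\sum_{Q\in\mathcal Q_\ell}\Big(\int_Q\nu\Big)^\sigma\Big)^{1/\sigma},\qquad\mathsf a(t)=[\nu(t)]_{\sqrt t}.
\]
Clearly $\mathsf a\le\Nn$. We claim that
\begin{equation}\label{eq:dini}
\int_0^\tau\mathsf a(t)\,\frac{dt}t\le C\Nn .
\end{equation}

First we compare different times. Let $\ell\le R_0$ and $\varphi_z(x)=\exp(-\sqrt{1+|x/\ell-z|^2})$ for $z\in\Z^n$. By Young's convolution inequality, the $\ell^\sigma$-norm of the sequence $(\int\varphi_z\nu)_z$ is comparable to $[\nu]_\ell$. We have
\[
|\nabla(\chi^2\varphi_z)|\le C\varphi_z\chi\Big(\frac\chi\ell+1\Big),\qquad|D^2(\chi^2\varphi_z)|\le C\varphi_z\Big(\frac{\chi^2}{\ell^2}+1\Big),\qquad|\dive A|\le C\sqrt f .
\]
Testing \eqref{eq:mean} with $\chi^2\varphi_z$ and moving all derivatives onto the test function therefore gives
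\[
\Big|\frac d{dt}\int\varphi_z\nu\Big|\le\frac C{\ell^2}\int\varphi_z\nu+C\int\varphi_zg .
\]
We apply Gronwall's lemma in both directions of time and use $\sum_z\varphi_z\le C$. For every interval $I'\subset I$ of length at most $\ell^2$ and every $t\in I'$,
\begin{equation}\label{eq:time}
\Big(\sum_z\Big(\sup_{I'}\int\varphi_z\nu\Big)^\sigma\Big)^{1/\sigma}\le C[\nu(t)]_\ell+C\int_{I'}\mathsf g .
\end{equation}

Next we compare different scales. Lemma \ref{lem:decay} is linear in $(e,h)$, so it holds for $(\rho,\bar h)$. Let $M>\sqrt n$ be an integer, and let $Q'\in\mathcal Q_{\ell/M}$ be contained in $Q\in\mathcal Q_\ell$ and meet the support of $\chi$. The ball $B$ of radius $\ell$ concentric with $Q'$ lies in $3Q\cap B_{5R_0}$, and $\sup_B\chi^2\le2\chi^2(x)+C\ell^2$ for $x\in B$. Hence
\[
\int_{Q'}\nu\le C\omega(\sqrt n/M)\,y_Q,\qquad y_Q=\int_{3Q}(\nu+\ell^2g).
\]
Since $\sum_{Q'\subset Q}\int_{Q'}\nu\le y_Q$, we obtain $\sum_{Q'\subset Q}(\int_{Q'}\nu)^\sigma\le(C\omega(\sqrt n/M))^{\sigma-1}y_Q^\sigma$. Summing over $Q$ gives
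\begin{equation}\label{eq:scale}
[\nu(t)]_{\ell/M}\le C\omega(\sqrt n/M)^{1-1/\sigma}\big([\nu(t)]_\ell+\ell^2\mathsf g(t)\big).
\end{equation}

For $t\le\tau/M^2$ we use \eqref{eq:scale} with $\ell=M\sqrt t$, and then \eqref{eq:time} on $[t,M^2t]$. The constants $C$ in these two estimates do not depend on $M$. We can thus fix $M$ so large that
\[
\mathsf a(t)\le\frac12\mathsf a(M^2t)+\int_t^{M^2t}\mathsf g+M^2t\,\mathsf g(t).
\]
Integrate this against $dt/t$ over $(t_*,\tau/M^2)$, and use $\mathsf a\le\Nn$ on $(\tau/M^2,\tau)$. The result is
\[
\int_{t_*}^\tau\mathsf a\,\frac{dt}t\le\frac12\int_{t_*}^\tau\mathsf a\,\frac{dt}t+C\Nn .
\]
Letting $t_*\downarrow0$ proves \eqref{eq:dini}.

\emph{Step 3: conclusion.} Let $t\in(0,\tau]$ and $R=\sqrt{t/2}$. Cover $B_{R_0}$ by balls $B_{R/2}(x_i)$ with $x_i\in B_{R_0}$, such that the balls $B_R(x_i)$ have bounded overlap. Let $\mu_i=\sup_{(t/2,t)}\int_{B_R(x_i)}\rho$. Since $\sigma\le r$, we have $\|\rho\|_{L^r(B_{R_0})}^\sigma\le\sum_i\|\rho\|^\sigma_{L^r(B_{R/2}(x_i))}$. We use H\"older's inequality in time, Minkowski's inequality and \eqref{eq:smooth}, and finally \eqref{eq:time} with $\ell=\sqrt t$:
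\begin{equation}\label{eq:whit}
\|\rho\|_{L^s(3t/4,t;L^r(B_{R_0}))}\le C\Big(\sum_i\mu_i^\sigma\Big)^{1/\sigma}\le C\mathsf a(t)+C\int_{t/2}^t\mathsf g .
\end{equation}
Put $I_i=((7/8)^{i+1}\tau,(7/8)^i\tau)$. For $i\ge1$ and $t\in I_{i-1}$ we have $I_i\subset(3t/4,t)$, and we average \eqref{eq:whit} over such $t$. For $I_0$ we take $t=\tau$. Summing over $i$ and using \eqref{eq:dini},
\[
\|\rho\|_{L^s(0,\tau;L^r(B_{R_0}))}\le C\Nn+C\int_0^\tau\Big(\mathsf a(t)+\int_{t/2}^t\mathsf g\Big)\frac{dt}t\le C\Nn.\qedhere
\]
\end{proof}

Proposition \ref{prop:mean} makes no assumption on the state at time $t_0$. We can therefore use it conditionally at every time, and this yields all moments.

\begin{proposition}\label{prop:mom}
For regular data the bounds (1) and (2) of Theorem \ref{thm:main} hold. The constants depend on the coefficients only through $\Lambda,\lambda,K,O,p$ and the functions $f_0$ in \eqref{eq:split}.
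\end{proposition}

\begin{proof}
Let $I=[t_1,t_2]$ be $\delta$-short, $t_0\in I$ and $\Gamma\in\F_{t_0}$. We use the notation of Proposition \ref{prop:mean} on $[t_0,t_2]$, with the pair $(r,s)$ conjugate to $(p/2,q/2)$. By \eqref{eq:split}, H\"older's inequality and that proposition, $\iint f\rho\le C\delta\Nn$. If $K=\emptyset$ this is immediate. By \eqref{eq:glob}, $\Nn\le C\Ex[\one_\Gamma E(t_0)]+C\iint f\rho$. For small $\delta$ it follows that
\begin{equation}\label{eq:N}
\Nn\le C\Ex[\one_\Gamma E(t_0)],\qquad\iint f\rho\le C\delta\,\Ex[\one_\Gamma E(t_0)].
\end{equation}
Set $Z(t)=\int_{t_1}^t\int_Ufe$, $Z_*=Z(t_2)$ and $E_*=\sup_IE$. Since $\Gamma$ is arbitrary, \eqref{eq:N} says that
\[
\Ex[Z_*-Z(t)\,|\,\F_t]\le C\delta E(t)\qquad(t\in I).
\]
We now argue as in Garsia's lemma. For $m\ge2$,
\[
\Ex Z_*^m=m(m-1)\int_I\Ex\big[(Z_*-Z(t))Z(t)^{m-2}Z'(t)\big]dt\le Cm\delta\,\Ex[E_*Z_*^{m-1}].
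\]
Thus $\|Z_*\|_m\le Cm\delta\|E_*\|_m$, where $\|\cdot\|_m$ is the norm of $L^m(\Omega)$. In \eqref{eq:glob} we have $\langle M\rangle\le CE_*Z_*$. The Burkholder--Davis--Gundy inequality now gives
\[
\|E_*\|_m+\Big\|\int_I\int_Uh\Big\|_m\le C\|E(t_1)\|_m+C_m\sqrt\delta\,\|E_*\|_m .
\]
All terms are finite, so the last one can be absorbed if $\delta=\delta(m)$ is small. The interval $[0,T]$ is a union of finitely many $\delta$-short intervals, whose number depends only on $T$, $R_0$, $\delta$ and $\int f_0$. Iteration proves (1). Statement (2) follows from Proposition \ref{prop:mean} and \eqref{eq:N} with $\Gamma=\Omega$, applied on each interval of such a partition.
\end{proof}

For the compactness argument we follow \cite{Mo,RW} and pass to a function of $u$. Let $G(0)=0$ and $G'=F/(1+F)$. Then $G$ is smooth and strictly increasing, $G'\le1$, and $G^{-1}$ is uniformly continuous. Since $G'\le\sqrt{2F}$,
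\begin{equation}\label{eq:G}
|\nabla G(u)|\le e,\qquad\frac1\eps|G'(u)w|\le\sqrt{2eh}.
\end{equation}

\begin{lemma}\label{lem:inc}
For $\varphi\in C^1(\overline U)$, $m\ge2$ and $0\le t'<t\le T$,
\begin{equation}\label{eq:inc}
\Big\|\int_U\varphi\big(G(u(t))-G(u(t'))\big)dx\Big\|_m\le C_m\|\varphi\|_{C^1}|t-t'|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule and an integration by parts, the integral equals
\begin{align*}
&\int_{t'}^t\!\int_U\Big(-\frac\varphi\eps G'(u)w-\frac12\nabla\varphi\cdot A\nabla G(u)+\varphi\beta\cdot\nabla G(u)\Big)\\
&\qquad+\int_{t'}^t\Big(\int_U\varphi X^k\cdot\nabla G(u)\Big)dB^k .
\end{align*}
By \eqref{eq:G} and $|\beta|\le C\sqrt f$, the first term is at most
\[
C\|\varphi\|_{C^1}\big(|t-t'|\sup E\big)^{1/2}\Big(\int_0^T\!\!\int_U(h+e+fe)\Big)^{1/2}.
\]
The second has quadratic variation at most $C\|\varphi\|_\infty^2|t-t'|\sup E^2$. The proof of Proposition \ref{prop:mom} bounds all moments of $\sup E$, $\iint h$ and $\iint fe$, and \eqref{eq:inc} follows.
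\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to general data. Proposition \ref{prop:mom} and Lemma \ref{lem:inc} apply to the approximations $u^j$ of Section \ref{sec:ex}, uniformly in $j$ and $\eps$. By \eqref{eq:conv}, lower semicontinuity and Fatou's lemma, statements (1) and (2) and the estimate \eqref{eq:inc} hold for $u_\eps$.

By \eqref{eq:G} and the growth of $F$, we have $\|G(u_\eps(t))\|_{BV}\le C(1+E_\eps(u_\eps(t)))$. Let $(\varphi_i)\subset C^1(\overline U)$ be dense in $C(\overline U)$. Consider the set of $v\in C([0,T];L^1)$ such that
\[
\sup_t\|v(t)\|_{BV}\le L,\qquad\Big\|\int_U\varphi_iv\Big\|_{C^{1/4}([0,T])}\le L2^i\|\varphi_i\|_{C^1}\quad\text{for all }i .
\]
This set is relatively compact by the Arzel\`a--Ascoli theorem, because bounded subsets of $BV$ are relatively compact in $L^1$ and the $\varphi_i$ separate points. By (1), \eqref{eq:inc} and Kolmogorov's criterion, it contains $G(u_\eps)$ with probability at least $1-C/L$. So the laws of $G(u_\eps)$ are tight. For every $\vartheta>0$ we have $|G^{-1}(z)-G^{-1}(z')|\le\vartheta+C_\vartheta|z-z'|$. Hence composition with $G^{-1}$ is continuous on $C([0,T];L^1)$, and the laws of $u_\eps$ are tight as well.

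Finally, the functionals $v\mapsto\sup_t\int F(v(t))$ and $v\mapsto\sup_t\|G(v(t))\|_{BV}$ are lower semicontinuous on $C([0,T];L^1)$. At $u_\eps$ the first has expectation at most $C\eps$, and the second has bounded moments. Any limit $u$ therefore takes only the values $\pm1$, at every time. On these values $G$ is affine and nonconstant, and the bound for $\|u(t)\|_{BV}$ follows.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}
The examples for Theorem \ref{thm:sharp} start from many tiny concentric spheres of bounded total area, which the drift inflates. To follow these spheres we use a barrier of the usual kind, compare \cite{Ch}. Given $\kappa\in L^\infty(0,\tau)$, we consider
\begin{equation}\label{eq:rad}
\partial_tv=\Delta v-\frac1{\eps^2}F'(v)-\kappa(t)\,y\cdot\nabla v,\qquad\qquad\dot R=\kappa R-\frac{n-1}R .
\end{equation}

\begin{lemma}\label{lem:bar}
Let $R_1<R_2$ be positive solutions of the second equation in \eqref{eq:rad} on $[0,\tau]$, and let $\vartheta>0$. Then the following holds for all sufficiently small $\eps$. Let $v$ be continuous with $|v|\le1$, and let it solve the first equation for $R_1(t)<|y|<R_2(t)$. If $v(0,y)=\pm1$ for $R_1(0)+\eps\le|y|\le R_2(0)-\eps$, then
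\[
\pm v(t,y)\ge\tfrac12\qquad\text{for }R_1(t)+\vartheta\le|y|\le R_2(t)-\vartheta,\quad t\le\tau .
\]
\end{lemma}

\begin{proof}
We treat the upper sign and assume $4\vartheta<\min(R_2-R_1)$. Let $R^\pm$ solve $\dot R^\pm=\kappa R^\pm-(n-1)/R^\pm\mp2\alpha$, with $R^-(0)=R_1(0)+\alpha$ and $R^+(0)=R_2(0)-\alpha$. For small $\alpha>0$ we have $R_1<R^-<R_1+\vartheta/2$ and $R_2-\vartheta/2<R^+<R_2$. The function $d=\min(|y|-R^-,R^+-|y|)$ satisfies
\[
|\nabla d|=1,\qquad\partial_td-\Delta d+\kappa y\cdot\nabla d=-2\alpha+O(d)\le-\alpha
\]
where $d$ is positive and small.

Let $k$ be smooth and nondecreasing, with $k=-1$ on $(-\infty,-\frac12]$ and $k=1$ on $[\frac12,\infty)$. Define a profile $\Phi$ by
\[
\Phi(0)=-1,\qquad\Phi'=\sqrt{2F(\Phi)-2\eps\alpha'k(\Phi)} .
\]
It increases to the first zero $\Phi_*$ of $F-\eps\alpha'k$, and we extend it by this constant. For small $\eps$ the value $\Phi_*<1$ is close to $1$, we have $F'(\Phi_*)<0$, and $\Phi_*$ is reached after a length $O(|\log\eps|)$. Before that point $\Phi''=F'(\Phi)-\eps\alpha'k'(\Phi)$. Since $\Phi'\ge c>0$ where $|\Phi|\le\frac12$, we can fix $\alpha'>0$, independently of $\eps$, such that
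\[
\Phi''+\eps\alpha\Phi'\ge F'(\Phi)\quad\text{almost everywhere on }(0,\infty).
\]
For small $\eps$ it follows that $\Phi(d/\eps)$ is a subsolution in $\{d>0\}$. It equals $-1\le v$ on $\{d=0\}$, and it is at most $1=v$ at $t=0$. The comparison principle gives $v\ge\Phi(d/\eps)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We use a common construction. Let $R_0<\dots<R_N$ solve the ordinary differential equation in \eqref{eq:rad}. Choose a smooth radial function $u_\eps^0$ with $|u^0_\eps|\le1$ and $|\nabla u^0_\eps|\le C/\eps$ which equals $(-1)^i$ between the radii $R_{i-1}(0)$ and $R_i(0)$, except within distance $\eps$ of these spheres. Inside and outside all the spheres we extend it by constants. For small $\eps$,
\begin{equation}\label{eq:E0}
E_\eps(u_\eps^0)\le CNR_N(0)^{n-1}.
\end{equation}
Let $B=(B^1,\dots,B^n)$, and let $z$ solve $dz=\kappa z\,dt-dB$ with $z(0)=0$. By the It\^o--Wentzell formula, $v(t,y)=u_\eps(t,z(t)+y)$ satisfies
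\[
\partial_tv=\Delta v-\frac1{\eps^2}F'(v)+\big(b(t,z+y)+\kappa z\big)\cdot\nabla v .
\]
Consider the event that $b(t,x)=-\kappa(t)x$ throughout the moving shell $R_0(t)<|x-z(t)|<R_N(t)$. On this event Lemma \ref{lem:bar} applies to each of the $N$ annuli, for all $\eps$ below a deterministic threshold.

\emph{Proof of (1).} Let $a\ge1$ and $\gamma=\frac12+(n-1)/a^2$. Choose times with $T_j=e^jt_j$, $T_{j+1}\le t_j/25$ and $T_1$ small. Put
\[
b(t,x)=-\frac\gamma t\,x\quad\text{if }t\in\bigcup_j[t_j,T_j]\text{ and }|x|\le2a\sqrt t,\qquad b=0\quad\text{otherwise}.
\]
Then $\|b(t)\|_{L^p}\le Ct^{(n/p-1)/2}$, so $b$ belongs to the stated spaces.

This drift is unbounded near $(0,0)$, and we have to specify the solution. Let $u^\delta$ be the solution with drift $b\one_{\{t>\delta\}}$. Since $|b|\le Ct^{-1/2}$, comparison gives $|u^\delta(t,x-B_t)-u^0_\eps(x)|\le C_\eps\sqrt t$. By the maximum principle $u^\delta$ converges uniformly as $\delta\to0$, and $u_\eps$ denotes the limit. The argument below uses only that $|u_\eps|\le1$ and that the equation holds away from $(0,0)$.

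Fix $j$ and let $\kappa=(\gamma/t)\one_{[t_j,T_j]}$. By the choice of $\gamma$, the function
\[
R_0(t)=\sqrt{a^2t_j+2(n-1)(t_j-t)}\quad(t\le t_j),\qquad R_0(t)=a\sqrt t\quad(t_j\le t\le T_j)
\]
solves the equation in \eqref{eq:rad}. Let $N=1+\lceil t_j^{-(n-1)/2}\rceil$, and choose solutions $R_0<\dots<R_N\le\frac32R_0$ on $[0,T_j]$. By \eqref{eq:E0} the initial energy is bounded independently of $j$. Let
\[
\Omega_j=\Big\{|z(t)|\le\frac a2\sqrt{\max(t,t_j)}\ \text{ for all }t\le T_j\Big\}.
\]
On $\Omega_j$ the shell avoids the support of $b$ before time $t_j$, and it lies in $\{|x|\le2a\sqrt t\}$ afterwards. Lemma \ref{lem:bar} therefore applies with a small $\eps_j\le1/j$. At time $T_j$ the function $v$ passes between $-\frac12$ and $\frac12$ at least $N-1$ times along every ray, in the region $|y|\ge a\sqrt{T_j}$. Since $e\ge\sqrt{2F(v)}|\nabla v|$,
\begin{equation}\label{eq:grow}
E_{\eps_j}(u_{\eps_j}(T_j))\ge c(N-1)T_j^{(n-1)/2}\ge c\,e^{(n-1)j/2}\qquad\text{on }\Omega_j .
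\end{equation}

It remains to estimate $\Prob(\Omega_j)$. With $t=t_je^{a^2\theta}$, the process $Y(\theta)=z(t)/(a\sqrt t)$ solves
\[
dY=(n-1)Y\,d\theta-dW,\qquad0\le\theta\le j/a^2,
\]
for a standard Brownian motion $W$. Started in $\overline{B_{1/4}}$, this process stays in $B_{1/2}$ for a unit of time and ends in $B_{1/4}$ with probability at least some $c_n>0$. Decreasing $c_n$, we also have $\Prob(\sup_{t\le t_j}|B_t|\le\frac14\sqrt{t_j})\ge c_n$. The Markov property gives $\Prob(\Omega_j)\ge c_n^{2+j/a^2}$. We fix $a$ so large that $c_n^{1/a^2}\ge e^{-1/4}$. Then the expected energy in \eqref{eq:grow} is at least $c\,e^{j/4}$.

\emph{Proof of (2).} Choose $\gamma\in(0,\frac12)$ so close to $\frac12$ that $\gamma-1+n\gamma/p>-1/q$. Let $\tau$ be small and $t_j\downarrow0$. Put $\kappa=(\gamma/t)\one_{[t_j,\tau]}$, and let $b_j(t,x)=-\kappa(t)x$ for $|x|\le2t^\gamma$ and $b_j=0$ otherwise. The $L^p$-norm of $\sup_j|b_j(t)|$ is at most $Ct^{\gamma-1+n\gamma/p}$, so $\sup_j|b_j|\in L^{q,p}$.

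Let $N=\lceil t_j^{-\gamma(n-1)}\rceil$ and prescribe the final radii $R_i(\tau)^2=\tau^{2\gamma}(1+i/N)$. On $(t_j,\tau)$ we have
\[
\frac d{dt}\big(t^{-2\gamma}R_i^2\big)=-2(n-1)t^{-2\gamma},
\]
and the right-hand side is integrable at $0$. For small $\tau$ it follows that $R_i\le\frac32t^\gamma$ on $[t_j,\tau]$ and $R_i(0)\le Ct_j^\gamma$. By \eqref{eq:E0} the initial energies are bounded.

On $[t_j,\tau]$ the process $t^{-\gamma}z(t)$ is a martingale with second moment at most $C\tau^{1-2\gamma}$. By Doob's inequality, $|z(t)|\le\frac12t^\gamma$ throughout this interval with probability at least $\frac12$. On this event Lemma \ref{lem:bar} applies, for a small $\eps_j\le1/j$. Hence $u_{\eps_j}(\tau)$ is alternately $\ge\frac12$ and $\le-\frac12$ on $N$ concentric annuli, whose widths and gaps are comparable to $\tau^\gamma/N$.

Since $N\to\infty$, there is $c>0$ such that, for any fixed mollifier and all large $j$, the $L^1$-distance between $u_{\eps_j}(\tau)$ and its mollification exceeds $c$ on this event. Mollifications converge uniformly on compact subsets of $L^1$. So the laws of $u_{\eps_j}(\tau)$ are not tight.

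\emph{Proof of (3).} We repeat the construction in (1) with $z=0$ and $a=1$. The drift is now needed only on the shell $R_0(t)<|x|<R_N(t)$, and for $t\in[t_j,T_j]$ we set it to zero elsewhere. The radii can be chosen as close to $R_0$ as we wish, so we may arrange $\|b(t)\|_{L^j}\le1$ on $[t_j,T_j]$. Then $b\in L^{\infty,p}$ for every finite $p$, and \eqref{eq:grow} holds as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kr}]
By the symmetries of the lattice, $A$ is a constant multiple of the identity, and for $\zeta\in\R^n$
\begin{equation}\label{eq:iso}
\sum_k\sum_i|\partial_iX^k\cdot\zeta|^2=\frac{n-1}n|\zeta|^2\sum_\xi|\xi|^2c_\xi^2 .
\end{equation}
If the series converges, (H1)--(H3) hold with $K=\emptyset$.

Suppose that it diverges and that $\Ex\iint w^2<\infty$. Since $u$ is bounded, both $D^2u$ and the $dt$-term of \eqref{eq:ito} belong to $L^2(\Omega\times(0,T)\times U)$. Let $\Pi_N$ be the projection onto frequencies $|\xi|\le N$. We apply It\^o's formula to $\|\nabla\Pi_Nu\|_{L^2}^2$ and let $N\to\infty$. For almost every $t$,
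\[
\Ex\int_0^t\sum_k\|\nabla(X^k\cdot\nabla u)\|_{L^2}^2\le\Ex\|\nabla u(t)\|_{L^2}^2+C<\infty .
\]
Also $\sum_k\|D^2u\,X^k\|_{L^2}^2\le C\|D^2u\|_{L^2}^2$. Hence $\sum_{k,i}|\partial_iX^k\cdot\nabla u|^2$ is finite almost everywhere, and \eqref{eq:iso} forces $\nabla u=0$ almost everywhere. As $u$ is continuous in $L^2$, the initial datum is constant.
\end{proof}

\end{document}
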